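\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\yes}{\mathsf{YES}}
\newcommand{\no}{\mathsf{NO}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\hv}{\mathrm{hv}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Clique Homology is $\QMA$-complete on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether the clique complex of a graph has a hole of a given dimension is known to be $\QMA$-complete under a promise on the gap of the combinatorial Laplacian. The known hard instances are singular spaces. We show that the problem remains $\QMA$-complete when the graph is unweighted and its clique complex triangulates a closed, simply connected manifold. The $\no$ instances can be taken to be rational homology spheres with gap $N^{1-\epsilon}$ in the relevant degree, where $N$ is the number of vertices. The main tool is a general thickening theorem: any clique complex can be converted in polynomial time into one that is a closed manifold and, after rescaling, has the same low-lying spectrum up to a factor $1\pm\delta$. As further consequences, estimating the lowest eigenvalue of the Laplacian is $\QMA$-complete even for triangulations of the standard sphere, and homology without a gap promise is $\PSPACE$-complete on manifolds.
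\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Result}

Manifolds are the spaces that look like Euclidean space near every point. They are the usual model for the shape underlying a data set, and they are the setting in which Witten identified homology with the ground states of a supersymmetric system \cite{Wit}. Their triangulations are very constrained. In a closed manifold the link of every vertex is a sphere, every face of codimension one lies in exactly two facets, and the homology obeys Poincar\'e duality.

A high-dimensional triangulation can have exponentially many simplices and still be specified by a small graph $G$, as the clique complex $\Cl(G)$. One can therefore ask for the complexity of the following question:
\begin{center}
\it Given a graph whose clique complex is a closed manifold, does the manifold have a $k$-dimensional hole?
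\end{center}

For unrestricted clique complexes the answer is known. The homology problem was posed by Kaibel and Pfetsch \cite{KP}, shown to be $\mathsf{NP}$-hard by Adamaszek and Stacho \cite{AS}, and shown to be $\QMA_1$-hard by Crichigno and Kohler \cite{CK}. King and Kohler \cite{KK} obtained $\QMA_1$-hardness under a promise on the gap of the Laplacian, for graphs with vertex weights (see also \cite{Bar,Ray}). Rudolph \cite{Rud} proved that this weighted problem is $\QMA_1$-complete for a suitable gate set, and that the problem without a promise is $\PSPACE$-complete. Hayakawa \cite{Hay} removed the weights. Finally, Grewal and Rudolph \cite{GR} proved $\QMA_1=\QMA$, so that gapped clique homology of unweighted graphs is $\QMA$-complete.

These reductions do not produce manifolds. The gadgets of \cite{CK,KK} attach cells to a wedge of spheres. The reduction of \cite{Hay} then replaces each vertex by a clique of identical copies, after which the link of a copy is a cone. Structure can lower the complexity of homology: the problem is $\mathsf{NP}$-complete for co-chordal graphs \cite{AS}, and a version with an orientable filtration is $\mathsf{MA}$-complete \cite{HGRD}. It is thus conceivable that the quantum hardness of homology comes from singularities.

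In this paper we show that it does not. The gapped problem is $\QMA$-complete on closed, simply connected manifolds, because such manifolds can reproduce the low-lying spectrum of any simply connected clique complex.

\subsection{Precise statement}

Write $\Delta_j$ for the combinatorial Laplacian on $j$-simplices. Let $\lambda_i(\cdot)$ denote the $i$-th smallest eigenvalue of an operator, with $\lambda_i=\infty$ when $i$ exceeds the dimension. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$. Gapped clique homology with gap $N^{1-\epsilon}$ is $\QMA$-complete for unweighted $N$-vertex graphs whose clique complex is a closed, simply connected combinatorial manifold. More precisely, every problem in $\QMA$ has a polynomial-time reduction that outputs such a graph $G'$ and an integer $k$ for which:
\begin{itemize}
\item in $\yes$ instances, $H_k(\Cl(G'),\CC)\neq0$;
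\item in $\no$ instances, $\Cl(G')$ is a rational homology sphere and $\Delta_j\geq N^{1-\epsilon}$ for all $j\leq k$.
\end{itemize}
\end{theorem}

It rests on a statement about arbitrary graphs, which makes no reference to quantum computation.

\begin{theorem}[Spectral thickening]\label{thm:thick}
Let $G$ be a graph with $n\geq1$ vertices and positive integer vertex weights of total $W$, and let $K=\Cl(G)$. Given $\delta\in(0,1/2]$ and an integer $s_0\geq1$, one can construct in time $\mathrm{poly}(W,1/\delta,s_0)$ an integer $s\geq s_0$ and an unweighted graph $G'$, with between $sW$ and $(1+\delta)sW$ vertices, such that:
\begin{enumerate}
\item[(i)] $X=\Cl(G')$ is a closed orientable combinatorial manifold of dimension $d>2n$.
\item[(ii)] $\tilde H_j(X,\ZZ)\cong\tilde H_j(K,\ZZ)\oplus\tilde H^{d-j}(K,\ZZ)$ for $j<d$. If $K$ is simply connected, so is $X$. If $K$ is collapsible, $X$ is a PL sphere.
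\item[(iii)] For all $j\leq n$ and $i\geq1$,
\begin{equation}\label{eq:spec}
(1-\delta)\min\{\lambda_i(\Delta_j(G)),1\}\;\leq\;\min\Big\{\frac{\lambda_i(\Delta_j(G'))}{s},1\Big\}\;\leq\;(1+\delta)\min\{\lambda_i(\Delta_j(G)),1\}\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The full proofs occupy Section~\ref{sec:main}. We first turn a verification circuit into a weighted clique complex. Each gate becomes a double mapping cylinder, and a cycle of clock vertices strings these together. The resulting space has a $k$-dimensional hole for each independent accepting witness. In $\no$ instances it has no rational homology at all, and its Laplacian is gapped.

To thicken a clique complex $K$, we embed it in a sphere and take the boundary of a regular neighborhood. This is a classical way to obtain a manifold, and it can be carried out with polynomially many edge subdivisions. The difficulty is spectral. The manifold has exponentially many new simplices, and a comparison that loses a constant factor per dimension, or per subdivision, says nothing about a polynomial gap.

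We overcome this by choosing the order of the subdivisions and then subdividing certain edges into long paths. Each vertex of $K$ comes to be represented by a join of many paths. Uniform superpositions over these joins carry a rescaled copy of the Laplacian of $K$. Our order guarantees that every low-dimensional simplex among the remaining vertices is joined to many whole paths. Each unoccupied path costs a large amount of energy, so all the unwanted states decouple together.
\end{proof}

Two features of the statements deserve comment. The error in \eqref{eq:spec} is multiplicative, so even exponentially small eigenvalues are reproduced, with their multiplicities. Also, no Laplacian on $N$ vertices has an eigenvalue above $N$, so the exponent in Theorem~\ref{thm:main} is nearly the largest possible. That exponent comes from the freedom to enlarge $s$. It does not amplify the gap relative to $N$.

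Several ingredients are borrowed. The qubit graph, and the use of weights to separate energy scales, are from \cite{KK}. Simulating a weight by a uniform superposition over copies of a vertex is due to Hayakawa \cite{Hay}, who uses cliques where we use joins of paths. The clock is a form of the Feynman--Kitaev construction \cite{KSV}, and a cyclic clock is also used in \cite{GR}. Manifolds have been built from chain complexes with quantitative control by Freedman and Hastings \cite{FH}, and with control of expansion by Zung \cite{Zung}. Those constructions are in fixed dimension and treat the input one cell at a time. Here the dimension grows and there are exponentially many cells.

\paragraph{Organization of the paper.} Section~\ref{sec:review} collects background on Laplacians and piecewise linear (PL) topology. Section~\ref{sec:clock} describes the clock. Section~\ref{sec:main} proves both theorems and two corollaries, and Section~\ref{sec:outlook} lists open questions. Three technical lemmas are proved in the Appendix.

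\section{Review of Laplacians and Manifolds}\label{sec:review}

\subsection{The Laplacian of a clique complex}

Let $G$ be a finite simple graph with positive vertex weights $w_v$. It is unweighted if all $w_v=1$. As in \cite{CK}, place a fermionic mode with annihilation operator $\chi_v$ at each vertex. Let $C(G)$ be the subspace of Fock space spanned by the cliques, including the empty one. The cliques with $j+1$ vertices form an orthonormal basis of $C_j(G)$. On $C(G)$ define
\begin{equation}
\partial=\sum_v\sqrt{w_v}\,\chi_v\,,\qquad D=\partial+\partial^\dagger\,,\qquad \Delta=D^2=\partial\partial^\dagger+\partial^\dagger\partial\,,
\end{equation}
where the adjoint is taken within $C(G)$. A subscript $j$ denotes restriction to $C_j(G)$.

A diagonal rescaling turns $\partial$ into the usual boundary operator. Hence $\ker\Delta_j\cong\tilde H_j(\Cl(G),\CC)$, and the class of a cycle is represented by its orthogonal projection onto $\ker\Delta_j$. The nonzero eigenvalues of $\Delta_j$ are the squares of the nonzero singular values of $\partial_j$ and of $\partial_{j+1}$, taken together. See \cite{HJ,KK} for these facts and for \eqref{eq:join} below.

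\begin{definition}[{\sc Gapped Clique Homology} with gap $\gamma$]\ \\
{\bf Input}: An unweighted graph $G$ on $N$ vertices and an integer $k\geq1$.\\
{\bf Promise}: Either $H_k(\Cl(G),\CC)\neq0$, or $\lambda_1(\Delta_k)\geq\gamma(N)$.\\
{\bf Problem}: Answer $\yes$ in the first case and $\no$ in the second.
\end{definition}

\paragraph{Joins.} The join $G_1*G_2$ is the disjoint union together with all edges between the two parts. Its chain complex is the graded tensor product $C(G_1)\otimes C(G_2)$, and
\begin{equation}\label{eq:join}
\Delta(G_1*G_2)=\Delta(G_1)\otimes1+1\otimes\Delta(G_2)\,.
\end{equation}
A single vertex of weight $w$ has $\Delta=w$. A graph with a vertex of weight $w$ adjacent to all others therefore has $\Delta\geq w$. On the empty clique, $\Delta$ equals the total weight of the graph, which gives the following bound.

\begin{lemma}\label{lem:empty}
Let $G=P_1*\dots*P_u*R$ be unweighted, where each $P_i$ has $m$ vertices and $R$ is any graph, possibly empty. Then $\Delta\geq(u-p)m$ on the span of the cliques with $p$ vertices.
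\end{lemma}
\begin{proof}
The operator $\Delta(P_i)$ is at least $m$ times the projector onto the empty clique of $P_i$. By \eqref{eq:join}, $\Delta$ is at least $m$ times the number of unoccupied $P_i$, and this number is at least $u-p$.
\end{proof}

\paragraph{Heavy and light vertices.} We will twice divide the vertices of a graph into two classes, called heavy and light. This splits $\partial=\partial_\hv+\partial_\lt$ and $D=D_\hv+D_\lt$. If the light vertices have total weight $\ell$, the anticommutation relations give
\begin{equation}\label{eq:light}
\norm{\partial_\lt}\leq\sqrt\ell\,,\qquad\norm{D_\lt}\leq\sqrt\ell\,.
\end{equation}
Indeed, these bounds hold on the full Fock space, and compressing to $C(G)$ cannot increase a norm.

For a clique $\tau$ of light vertices, let $G_\tau$ be the graph induced on the heavy vertices adjacent to all of $\tau$. Then
\begin{equation}\label{eq:sectors}
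C(G)=\bigoplus_\tau\ \tau\wedge C(G_\tau)\,.
\end{equation}
The operator $\partial_\hv$ preserves each sector and acts there, up to a sign, as the boundary operator of $G_\tau$. In particular $D_\hv^2$ acts as $\Delta(G_\tau)$.

\subsection{Combinatorial manifolds}

A closed combinatorial $d$-manifold is a finite simplicial complex in which each vertex link is a PL $(d-1)$-sphere. Equivalently, its underlying polyhedron is a closed PL manifold, so the property survives subdivision. The basic example is the cross-polytope graph, which has $u$ pairs of antipodal vertices and all edges except those between antipodes. Its clique complex is a PL $(u-1)$-sphere.

To \emph{subdivide} an edge $xy$ of a graph, we delete it and add a new vertex adjacent to $x$, to $y$, and to their common neighbors. On clique complexes this is exactly stellar subdivision at $xy$ (see \cite{LN}), so it does not change the PL type.

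\begin{lemma}\label{lem:nbhd}
Let $\Sigma$ be a triangulated PL $(d+1)$-sphere and $K$ a nonempty induced subcomplex with $\dim K\leq d-2$. Let $f:\Sigma\to[0,1]$ be affine on simplices, equal to $0$ on the vertices of $K$ and to $1$ on the other vertices. Then $X=f^{-1}(1/2)$ is a closed orientable PL $d$-manifold satisfying Theorem~\ref{thm:thick}(ii).
\end{lemma}
\begin{proof}
We use standard facts from \cite[Ch.~3]{RS}. The set $\mathcal N=f^{-1}[0,1/2]$ is a regular neighborhood of $K$. It is a compact PL manifold with boundary $X$, it deformation retracts to $K$, and it is a PL ball if $K$ is collapsible. It inherits an orientation from $\Sigma$, and so does $X$.

Mayer--Vietoris gives $\tilde H_j(X)\cong\tilde H_j(K)\oplus\tilde H_j(\Sigma\setminus K)$ for $j<d$. Alexander duality identifies the second summand with $\tilde H^{d-j}(K)$. Finally, $\mathcal N\setminus K$ deformation retracts to $X$. Since $K$ has codimension at least three, general position shows that removing it from $\mathcal N$ changes neither $\pi_0$ nor $\pi_1$.
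\end{proof}

\section{$\QMA_1$ and a Cyclic Clock}\label{sec:clock}

\subsection{The complexity class $\QMA_1$}

\begin{definition}
A promise problem is in $\QMA_1^{\mathcal G}$ if a verifier circuit $U$ over the gate set $\mathcal G$ can be computed from the instance in polynomial time, with the following behavior. In $\yes$ instances some witness is accepted with probability $1$. In $\no$ instances no witness is accepted with probability above $1/2$.
\end{definition}

Grewal and Rudolph \cite[Theorem~1.1]{GR} prove
\begin{equation}\label{eq:GR}
\QMA=\QMA_1^{\mathcal G_2}\,,\qquad\mathcal G_2=\{\mathrm{NOT},\ \mathrm{CNOT},\ \mathrm{Toffoli},\ H\otimes H\}\,,
\end{equation}
where $H$ is the Hadamard gate. This is the only result on quantum proofs that our hardness proof uses. All we need from $\mathcal G_2$ is that it is a finite set of rational gates on at most three qubits. The reduction therefore applies equally to the gate set of \cite{CK}.

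\subsection{Histories on a circle}

Let $U$ act on $r\geq3$ qubits. Let $\Pi_\tin$ project the ancillas onto zero, and let $\Pi_\tout$ project the output qubit onto one. Put
\begin{equation}
E=U^\dagger\,\Pi_\tout\,U\,\Pi_\tin\,.
\end{equation}
Write $E$ as a product of gates, inverse gates and one-qubit projectors, each padded to act on an ordered triple of qubits. Insert identities so that there are at least two factors and every qubit is acted on. Repeating this word three times gives
\[
E^3=M_T\cdots M_1\,,\qquad T\geq6\,.
\]
We call all the $M_t$ gates and regard $t$ as an element of $\ZZ_T$. Each is given by a rational $8\times8$ matrix of norm at most one, from a fixed finite list. Define the square operator $\Phi$ on $\bigoplus_{t\in\ZZ_T}(\CC^2)^{\otimes r}$ by
\begin{equation}
(\Phi\psi)_t=\psi_t-M_t\psi_{t-1}\,.
\end{equation}

\begin{lemma}\label{lem:clock}
The kernel of $\Phi$ is isomorphic to the space of witnesses accepted with probability $1$. In $\no$ instances, $\norm{\Phi\psi}\geq\norm\psi/(3T)$ for all $\psi$.
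\end{lemma}
\begin{proof}
Elements of the kernel correspond to vectors $\psi_0$ with $E^3\psi_0=\psi_0$. For such a vector no projector in the word can reduce the norm, so $\Pi_\tin\psi_0=\psi_0$ and $\Pi_\tout U\psi_0=U\psi_0$. Conversely, these two equations give $E\psi_0=\psi_0$.

In a $\no$ instance $\norm E^2\leq1/2$, so $\norm{E^3}\leq1/2$. Let $e=\sum_t\norm{(\Phi\psi)_t}\leq\sqrt T\norm{\Phi\psi}$. Going once around the circle gives $\norm{\psi_0-E^3\psi_0}\leq e$, hence $\norm{\psi_0}\leq2e$. Then $\norm{\psi_t}\leq\norm{\psi_0}+e\leq3e$ for each $t$, and $\norm\psi\leq3\sqrt T\,e\leq3T\norm{\Phi\psi}$.
\end{proof}

\section{Clique Homology is $\QMA$-complete on Manifolds}\label{sec:main}

We first realize $\Phi$ in a weighted clique complex. Because $\Phi$ is square, $\no$ instances will have no rational homology in any degree. We then prove Theorem~\ref{thm:thick} and combine the two steps.

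\subsection{Basic gadgets}

\subsubsection{Qubits and gates}

Following \cite{KK}, a qubit is represented by the graph $\Gamma$ made of two $4$-cycles sharing one vertex. The kernel of $\Delta(\Gamma)$ is spanned by the two cycles, which are orthogonal and have equal norm. We identify them, after normalization, with the computational basis of $\CC^2$.

By \eqref{eq:join}, the $r$-fold join has $\ker\Delta(\Gamma^{*r})=(\CC^2)^{\otimes r}$ isometrically, in degree $2r-1$. Each qubit state contains two fermions, so reordering qubits produces no signs.

\begin{lemma}[Gate gadget]\label{lem:gate}
For every rational $8\times8$ matrix $M$ there is a finite graph $Y$ containing two disjoint induced copies of $\Gamma^{*3}$, the input and the output, such that $\Cl(Y)$ is homotopy equivalent to a wedge of eight $5$-spheres. The maps $\iota_\tin,\iota_\tout:(\CC^2)^{\otimes3}\to\ker\Delta_5(Y)$ induced by the two inclusions satisfy
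\[
\iota_\tin=\iota_\tout M\,,\qquad\iota_\tout\text{ is invertible}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:gate}. Only finitely many matrices $M$ occur, so we fix their gadgets once and for all. We also fix rational constants $c,g\in(0,1]$ such that every singular value of every $\iota_\tout$ is at least $c$, and every nonzero eigenvalue of the unweighted Laplacians of $\Gamma$ and of the gadgets is at least $g^2$.

\subsubsection{Combining the gadgets}

The times at which a given qubit is acted on cut the circle $\ZZ_T$ into closed intervals of length at most $T/3$. Call each such interval a \emph{wire}, and say that the wire is alive at the times it contains. At time $t$, each of the three qubits of $M_t$ has an incoming and an outgoing wire. Every other qubit has one live wire, which we call idle. Build a graph $G$ as follows.
\begin{enumerate}
\item Take a copy of $\Gamma$ for each wire.
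\item For each $t$ take a copy $Y_t$ of the gadget for $M_t$. Identify its input with the join of the incoming wires, and its output with the join of the outgoing wires.
\item Let $Z_t$ be the join of $Y_t$ with the $r-3$ idle wires at time $t$. Take the union of the graphs $Z_t$, and add a vertex $z$ adjacent to all their vertices. The vertices so far are heavy.
\item Add a cycle of light clock vertices $y_t$, $t\in\ZZ_T$, and connect $y_t$ to every vertex of $Z_t$.
\end{enumerate}
Light vertices have weight $1$ and heavy vertices have weight $\omega$, where
\begin{equation}\label{eq:mu}
\mu=\frac{c}{3T}\,,\qquad\omega=\Big\lceil\Big(\frac{8T}{g\mu}\Big)^2\Big\rceil\,.
\end{equation}
The graph has $n=O(T)$ vertices and total weight $W=O(T^5)$. Set $k=2r+1$, and note that $k\leq n$.

\begin{lemma}\label{lem:weighted}
The complex $\Cl(G)$ is simply connected, and $H_k(\Cl(G),\CC)\cong\ker\Phi$. In $\no$ instances, $\Delta(G)\geq\mu^2/4$ in every degree.
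\end{lemma}
\begin{proof}
We first check that $Z_t$ is an induced subgraph. Two vertices of $Z_t$ that also lie in some $Z_{t'}$ with $t'\neq t$ belong to wires alive at both times. If they lie in the same wire, their adjacency is that of $\Gamma$ in both graphs. Otherwise their wires cannot be an incoming and an outgoing wire of $M_t$, because such intervals lie in $[t-T/3,t]$ and $[t,t+T/3]$ and share only $t$. Any other two distinct live wires are completely joined in $Z_t$ already.

It follows that $G_{\{y_t\}}=Z_t$. Likewise $G_{\{y_t,y_{t+1}\}}=Z_t\cap Z_{t+1}$ is the join $\Gamma^{*r}$ of the wires alive at both $t$ and $t+1$. The graph $G_\emptyset$ is a cone with apex $z$, and there are no other light cliques.

Each clock edge spans a triangle with a heavy vertex, and each $Z_t$ is connected. Any edge loop can therefore be pushed off the clock edges and then off the clock vertices, into the cone. Thus $\Cl(G)$ is simply connected.

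\paragraph{The effective boundary operator:} By \eqref{eq:join} and \eqref{eq:sectors}, the nonzero eigenvalues of $D_\hv^2$ are at least $\omega g^2$. Its kernel is $\cH_1\oplus\cH_2$, where
\[
\cH_1=\bigoplus_t\ y_t\wedge\big(\ker\Delta(Y_t)\otimes(\CC^2)^{\otimes(r-3)}\big)\,,\qquad
\cH_2=\bigoplus_t\ y_t\wedge y_{t+1}\wedge(\CC^2)^{\otimes r}\,.
\]
These spaces lie in degrees $k-1$ and $k$ respectively, and both have dimension $T2^r$. Let $P$ be the orthogonal projector onto their sum. We have
\[
\partial_\lt\sum_ty_t\wedge y_{t+1}\wedge\psi_t=\sum_ty_t\wedge(\psi_{t-1}-\psi_t)\,.
\]
Inside $Z_t$, the cycle $\psi_{t-1}$ is carried by the incoming and idle wires, and $\psi_t$ by the outgoing and idle wires. By Lemma~\ref{lem:gate}, the projection of their difference onto $\ker\Delta(Z_t)$ is $(\iota_\tout\otimes1)(M_t\psi_{t-1}-\psi_t)$. The map $\Phi'=P\partial_\lt:\cH_2\to\cH_1$ is therefore
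\begin{equation}\label{eq:eff}
\Phi'=-J\Phi\,,\qquad J=\bigoplus_t\iota_\tout\otimes1\,,
\end{equation}
where $J$ is invertible with singular values at least $c$.

\paragraph{Completeness:} Filter $C(G)$ by the number of clock vertices. The three quotients have differential $\partial_\hv$ and homology $0$, $\cH_1$ and $\cH_2$. The long exact sequences of the filtration reduce to
\[
0\to\tilde H_k(\Cl(G),\CC)\to\cH_2\xrightarrow{\ \Phi'\ }\cH_1\to\tilde H_{k-1}(\Cl(G),\CC)\to0\,.
\]
Hence $H_k(\Cl(G),\CC)\cong\ker\Phi'=\ker\Phi$.

\paragraph{Soundness:} In a $\no$ instance, Lemma~\ref{lem:clock} and \eqref{eq:eff} show that the square matrix $\Phi'$ has all singular values at least $\mu$. Since $PD_\lt P=\Phi'+\Phi'^\dagger$, we get $\norm{PD_\lt Px}\geq\mu\norm{Px}$ for all $x$.

Let $x$ be a unit vector. We may assume $\norm{Dx}\leq1$, since otherwise there is nothing to prove. By \eqref{eq:light},
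\[
g\sqrt\omega\,\norm{(1-P)x}\leq\norm{D_\hv x}\leq1+\sqrt T\leq2\sqrt T\,.
\]
Using $PD_\hv=0$ and $\norm{Px}\geq1-\norm{(1-P)x}$, we find
\[
\norm{Dx}\geq\norm{PD_\lt x}\geq\mu-(\mu+\sqrt T)\norm{(1-P)x}\geq\mu-\frac{4T}{g\sqrt\omega}\geq\frac\mu2\,.\qedhere
\]
\end{proof}

\subsection{Thickening a clique complex}\label{sec:thick}

We now prove Theorem~\ref{thm:thick}. In this subsection $G$ is an arbitrary graph, with vertex set $A$, $|A|=n$, and positive integer weights $w_a$. Set
\begin{equation}
\theta=\delta/10\,,\qquad q=\lceil(n+2)/\theta\rceil\,.
\end{equation}

\subsubsection{The construction}

\paragraph{Step 1: a sphere containing $K$.} Start from the cross-polytope graph with one antipodal pair $a,\bar a$ for each $a\in A$. Subdivide, in any order, the edges $aa'$ inside $A$ that are not edges of $G$. The graph induced on $A$ is now $G$.

Take the join with a second cross-polytope graph, with antipodal pairs
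\[
b_{a,i},\ \bar b_{a,i}\qquad(a\in A,\ 1\leq i\leq2qw_a)\,.
\]
Call the result $S$, and let $B$ be the set of its vertices outside $A$. Then $\Cl(S)$ is a PL sphere of dimension $d+1=n-1+2qW$, so $d>2n$. The edges $ab_{a,i}$ are called \emph{special}. Each vertex of $B$ lies on at most one special edge.

\paragraph{Step 2: a separating hypersurface.} Subdivide every edge of $S$ between $A$ and $B$, \emph{taking all the special edges first}. Write $(a,b)$ for the vertex created on $ab$. Let $\widehat G$ be the graph induced on these new vertices, and let $\ell\leq n(n^2+4qW)$ be their number.

Let $f$ be the function of Lemma~\ref{lem:nbhd} for $K\subset\Cl(S)$, and place each new vertex at the midpoint of its edge. Then $f$ is affine on the new simplices. It takes the values $0$, $1/2$ and $1$ on $A$, on $\widehat G$ and on $B$. No simplex meets both $A$ and $B$ any longer, so
\begin{equation}\label{eq:level}
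\Cl(\widehat G)=f^{-1}(1/2)\,.
\end{equation}

The edges of $\widehat G$ have a simple description, proved in Appendix~\ref{app:adj}.

\begin{lemma}\label{lem:adj}
Distinct vertices $(a,b)$ and $(a',b')$ are adjacent in $\widehat G$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\{a,a',b,b'\}$ is a clique of $S$;
\item[(b)] $a=a'$, or $b=b'$, or the first of the four edges $ab$, $a'b'$, $ab'$, $a'b$ to be subdivided is $ab$ or $a'b'$.
\end{enumerate}
\end{lemma}

Call the vertices $v_{a,i}=(a,b_{a,i})$ special. For $a\neq a'$, neither $ab_{a',i'}$ nor $a'b_{a,i}$ is a special edge. Lemma~\ref{lem:adj} therefore gives, for distinct special vertices,
\begin{equation}\label{eq:special}
v_{a,i}\text{ is adjacent to }v_{a',i'}\quad\Longleftrightarrow\quad a=a'\text{ or }aa'\text{ is an edge of }G\,.
\end{equation}

\paragraph{Step 3: long paths.} Set
\begin{equation}\label{eq:m}
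m=\max\{s_0,\lceil\ell/\theta^2\rceil\}\,,\qquad s=qm\,.
\end{equation}
The edges $e_{a,j}=v_{a,2j-1}v_{a,2j}$ of $\widehat G$, for $1\leq j\leq qw_a$, are pairwise disjoint. Subdivide each of them $m$ times in succession, so that it becomes a path with $m$ interior vertices. Let $P_{a,j}$ be the path formed by these interior vertices. The resulting graph is $G'$.

The complex $\Cl(G')$ is a subdivision of $\Cl(\widehat G)$. Parts (i) and (ii) of Theorem~\ref{thm:thick} thus follow from \eqref{eq:level} and Lemma~\ref{lem:nbhd}. The graph $G'$ has $sW+\ell\leq(1+\delta)sW$ vertices and is built in polynomial time. It remains to prove (iii).

\subsubsection{The neighborhood of a light clique}

Call the vertices of the paths $P_{a,j}$ heavy, and the $\ell$ vertices of $\widehat G$ light. All of them have weight one. Subdividing an edge repeatedly connects each new vertex to the common neighbors of the two original ends. Since the $e_{a,j}$ are disjoint, we obtain two rules.
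\begin{itemize}
\item A light vertex outside $e_{a,j}$ is adjacent to all of $P_{a,j}$ if it is adjacent in $\widehat G$ to both ends of $e_{a,j}$. Otherwise it is adjacent to no vertex of $P_{a,j}$.
\item By \eqref{eq:special}, distinct paths $P_{a,j}$ and $P_{a',j'}$ are completely joined if $a=a'$ or $aa'$ is an edge of $G$. Otherwise there are no edges between them.
\end{itemize}
The heavy graph $G'_\emptyset$ is therefore obtained from $G$ by substituting for each vertex $a$ the graph
\begin{equation}
F_a=P_{a,1}*\dots*P_{a,qw_a}\,,
\end{equation}
which has $sw_a$ vertices. The next lemma is the reason for subdividing the special edges first.

\begin{lemma}\label{lem:spare}
For every nonempty clique $\tau$ of light vertices, $G'_\tau$ is the join of at least $q-|\tau|$ whole paths $P_{a,j}$ with some other, possibly empty, graph.
\end{lemma}
\begin{proof}
The set $\tau$ is also a clique of $\widehat G$. Choose $x=(a,b)\in\tau$, taking a non-special vertex if there is one. We claim that every $y=(a',b')\in\tau$ is equal or adjacent in $\widehat G$ to $v_{a,i}$, for each $i$ with $b'\neq\bar b_{a,i}$.

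Since $y$ is equal or adjacent to $x$, the set $\{a,a',b'\}$ is a clique of $S$. The only other vertex of $S$ not adjacent to $b_{a,i}$ is its antipode. So condition (a) of Lemma~\ref{lem:adj} holds for $y$ and $v_{a,i}$, and the claim follows if $a'=a$.

Suppose $a'\neq a$. We show that the edge $ab'$ is not special.
\begin{itemize}
\item If $x$ is special then so is $y$, by the choice of $x$. The unique special edge at $b'$ is then $a'b'$.
\item If $x$ is not special and $ab'$ were special, then $b'\neq b$, and neither $ab$ nor $a'b'$ would be special. The edge $ab'$ would precede both, contradicting the adjacency of $x$ and $y$.
\end{itemize}
The edge $a'b_{a,i}$ is not special either. The special edge $ab_{a,i}$ thus precedes both $ab'$ and $a'b_{a,i}$. This gives condition (b) and proves the claim.

By the claim, $y$ is adjacent in $G'$ to all of $P_{a,j}$ unless $b'$ is one of $b_{a,2j-1}$, $b_{a,2j}$ or their antipodes. Each $y\in\tau$ rules out at most one value of $j$. Hence $G'_\tau$ contains at least $q-|\tau|$ whole paths of $F_a$.

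Finally, by condition (a), every heavy neighbor of $x$ lies in $F_a$ or in some $F_{a'}$ with $a'$ adjacent to $a$ in $G$. Each of these whole paths is therefore joined to all the remaining vertices of $G'_\tau$.
\end{proof}

\subsubsection{The low-lying spectrum}

Let $u_a\in C_0(F_a)$ be the normalized sum of the vertices of $F_a$. For a clique $\rho$ of $G$, put $u_\rho=\bigwedge_{a\in\rho}u_a$. Let $C^0\subset C(G')$ be the span of these orthonormal vectors, and let $C^1$ be its orthogonal complement.

\begin{lemma}\label{lem:heavy}
Both $C^0$ and $C^1$ are invariant under $\partial_\hv$ and $\partial_\hv^\dagger$. The isometry $\rho\mapsto u_\rho$ identifies $\partial_\hv$ on $C^0$ with $\sqrt s$ times the weighted boundary operator of $G$. On $C^1$, we have $D_\hv^2\geq(1-\theta)s$ in all degrees $j\leq n+1$.
\end{lemma}
\begin{proof}
In these degrees a clique has at most $n+2$ vertices, and $(q-n-2)m\geq(1-\theta)s$. We go through the sectors \eqref{eq:sectors}.

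A sector with $\tau\neq\emptyset$ lies in $C^1$, and its cliques have at most $n+2-|\tau|$ heavy vertices. Lemmas~\ref{lem:empty} and~\ref{lem:spare} give $D_\hv^2\geq(q-n-2)m$ there.

Now take $\tau=\emptyset$. In $C(F_a)$ we have
\[
\partial u_a=\sqrt{sw_a}\,\emptyset\,,\qquad\partial^\dagger\emptyset=\sqrt{sw_a}\,u_a\,,\qquad\partial^\dagger u_a=0\,,
\]
the last because $(\partial^\dagger)^2=0$. The span of $\emptyset$ and $u_a$ is thus invariant under $\partial$ and $\partial^\dagger$, and so is its orthogonal complement $Q_a\subset C(F_a)$. The nonempty cliques of $F_a$ span $\CC u_a\oplus Q_a$.

A clique of $G'_\emptyset$ consists of a clique of $G$ together with a nonempty clique of $F_a$ for each of its vertices $a$. We therefore have an orthogonal decomposition, indexed by the cliques $\sigma$ of $G$,
\[
C(G'_\emptyset)=\bigoplus_\sigma\Big(\bigotimes_{a\in\sigma}Q_a\Big)\otimes\mathrm{span}\{u_\rho:\ \rho\cap\sigma=\emptyset,\ \rho\cup\sigma\text{ is a clique of }G\}\,.
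\]
Every summand is preserved by $\partial_\hv$, and hence by its adjoint, and is the tensor product of the displayed chain complexes.

The summand $\sigma=\emptyset$ is $C^0$, and the formula for $\partial u_a$ identifies its boundary operator. If $a\in\sigma$, the Laplacian of the summand is at least that of the factor $Q_a$. By Lemma~\ref{lem:empty} applied to $F_a$, this is at least $(q-n-2)m$ in the degrees considered.
\end{proof}

The light vertices couple $C^0$ to $C^1$. Treating this coupling as an ordinary perturbation would give an additive error in the eigenvalues. The next lemma uses $\partial^2=0$ to obtain a multiplicative one. It is the familiar cancellation of an acyclic part of a chain complex, with the norms tracked, and is proved in Appendix~\ref{app:dec}.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $C=C^0\oplus C^1$ be an orthogonal graded decomposition of a finite-dimensional chain complex, with
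\[
\partial=\begin{pmatrix}\partial^0&\beta\\0&\partial^1\end{pmatrix}.
\]
Let $\Delta^0$ and $\Delta^1$ be the Laplacians of $\partial^0$ and $\partial^1$. Suppose that $\Delta^1_j\geq\nu^2$ for all $j\leq n+1$, where $\nu>0$, and let $\kappa=1+\norm\beta/\nu$. Then for all $j\leq n$ and all $i$,
\[
\kappa^{-4}\,\lambda_i(\Delta^0_j\oplus\Delta^1_j)\leq\lambda_i(\Delta_j)\leq\kappa^4\,\lambda_i(\Delta^0_j\oplus\Delta^1_j)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:thick}(iii)]
The operator $\partial_\lt$ annihilates $C^0$. By Lemma~\ref{lem:heavy}, the boundary operator of $G'$ has the triangular form of Lemma~\ref{lem:dec}, with $\Delta^0=s\Delta(G)$. The block $\beta$ is a block of $\partial_\lt$, so $\norm\beta\leq\sqrt\ell\leq\theta\sqrt s$ by \eqref{eq:light} and \eqref{eq:m}.

The operator $\partial^1+(\partial^1)^\dagger$ is the restriction of $D_\hv$ to $C^1$ plus a compression of $D_\lt$. For a unit vector $x\in C^1$ of degree at most $n+1$, this gives
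\[
\langle x,\Delta^1x\rangle^{1/2}\geq\norm{D_\hv x}-\sqrt\ell\geq\big(\sqrt{1-\theta}-\theta\big)\sqrt s\geq(1-2\theta)\sqrt s\,.
\]
We can thus take $\nu=(1-2\theta)\sqrt s$. Since $\theta\leq1/20$, we get $\kappa\leq1+10\theta/9$.

Let $\lambda=\lambda_i(\Delta_j(G))$. The $i$-th eigenvalue of $\Delta_j^0\oplus\Delta^1_j$ lies between $\min\{s\lambda,\nu^2\}$ and $s\lambda$. Lemma~\ref{lem:dec} now yields
\[
\kappa^{-4}(1-2\theta)^2\min\{\lambda,1\}\leq\min\Big\{\frac{\lambda_i(\Delta_j(G'))}s,1\Big\}\leq\kappa^4\min\{\lambda,1\}\,.
\]
Finally, $\kappa^4\leq e^{40\theta/9}\leq1+10\theta$ and $\kappa^{-4}(1-2\theta)^2\geq(1-40\theta/9)(1-4\theta)\geq1-10\theta$. As $\delta=10\theta$, this is \eqref{eq:spec}.
\end{proof}

\subsection{$\QMA$-hardness}

Take an instance of a problem in $\QMA$, and use \eqref{eq:GR} to obtain a perfectly complete verifier over $\mathcal G_2$. Let $G$, $k$, $W$ and $\mu$ be as in Lemma~\ref{lem:weighted}. Apply Theorem~\ref{thm:thick} to $G$ with
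\[
\delta=\frac12\,,\qquad s_0=\lceil16W/\mu^2\rceil^{\lceil1/\epsilon\rceil}\,.
\]

\paragraph{The instance:} The output is $(G',k)$. For fixed $\epsilon$ it is computed in polynomial time. The complex $X=\Cl(G')$ is a closed combinatorial manifold, and it is simply connected because $\Cl(G)$ is.

\paragraph{Completeness:} Since $d-k>n>\dim\Cl(G)$, part (ii) gives
\[
H_k(X,\CC)\cong H_k(\Cl(G),\CC)\cong\ker\Phi\,.
\]
By Lemma~\ref{lem:clock}, the $k$-th Betti number of $X$ is exactly the dimension of the space of perfectly accepted witnesses. It is nonzero in $\yes$ instances.

\paragraph{Soundness:} In $\no$ instances $\Delta(G)\geq\mu^2/4$ in every degree, so $\Cl(G)$ has no reduced rational homology. By part (ii), $X$ is a rational homology sphere. The number of vertices of $G'$ satisfies $s_0\leq N\leq2sW$. For all $j\leq k$, part (iii) therefore gives
\[
\lambda_1(\Delta_j(G'))\geq\frac{s\mu^2}8\geq\frac{N\mu^2}{16W}\geq N^{1-\epsilon}\,.
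\]

The reduction can also output its list of edge subdivisions. Replaying the list certifies in polynomial time that $X$ is a closed manifold.

\subsection{Containment in $\QMA$}\label{sec:contain}

Containment holds for all graphs, by the argument of \cite{CC,KK}. Encode vertex sets as $N$-bit strings, and extend $\Delta_k$ to act as multiplication by $N$ on strings that are not $k$-simplices. The result is a Hermitian matrix of norm at most $N$, with $O(N^2)$ nonzero entries per row, all computable in polynomial time. Sparse Hamiltonian simulation and phase estimation on the witness then distinguish two thresholds for its lowest eigenvalue, provided they are an inverse polynomial apart. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Spheres, and the problem without a promise}

The spectral problem stays hard even when the topology is known and as simple as possible.

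\begin{corollary}\label{cor:sphere}
Given an unweighted graph whose clique complex is a PL sphere, an integer $j$ and a rational $\alpha\geq1$, it is $\QMA$-complete to decide whether $\lambda_1(\Delta_j)\leq\alpha$ or $\lambda_1(\Delta_j)\geq2\alpha$.
\end{corollary}
\begin{proof}
Containment is as in Section~\ref{sec:contain}. For hardness, take $G$ from Lemma~\ref{lem:weighted}, and let $L$ be an unweighted path on $p=\lceil16/\mu\rceil$ vertices. Since $L$ collapses to a point, $\Cl(G*L)$ collapses to a cone and hence to a point.

The operator $\Delta_0(L)$ has the eigenvalue $2-2\cos(\pi/p)\leq10/p^2$. Put $j=k+1$. By \eqref{eq:join}, $\lambda_1(\Delta_j(G*L))$ is at most $10\mu^2/256$ in $\yes$ instances and at least $\mu^2/4$ in $\no$ instances.

Apply Theorem~\ref{thm:thick} to $G*L$ with $\delta=1/2$ and $s_0=\lceil16/\mu^2\rceil$. The result is a PL sphere whose lowest eigenvalue in degree $j$ is at most $15s\mu^2/256$ or at least $s\mu^2/8$, respectively. Take $\alpha=s\mu^2/16$.
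\end{proof}

\begin{corollary}
Without a gap promise, deciding whether $H_k(\Cl(G),\CC)\neq0$ is $\PSPACE$-complete for graphs whose clique complex is a closed, simply connected combinatorial manifold.
\end{corollary}
\begin{proof}
For arbitrary graphs the problem is $\PSPACE$-complete \cite{Rud}. Take an instance $(G,k)$ on $n$ vertices, where we may assume $1\leq k<n$. The join with a $4$-cycle is a double suspension. It is simply connected, and its homology in degree $k+2$ is $H_k(\Cl(G),\CC)$. Theorem~\ref{thm:thick}(ii) preserves both properties.
\end{proof}

\section{Outlook}\label{sec:outlook}

Our results show that assuming a clique complex to be a manifold does not lower the worst-case complexity of finding its holes or its lowest Laplacian eigenvalue. The dimension of our manifolds grows polynomially with the input. Some growth is unavoidable unless $\QMA=\mathsf P$, since in fixed dimension there are only polynomially many simplices.

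We control the spectrum only in degrees far below the dimension of the manifold. It would be interesting to prove hardness in the middle degree, or with a gap in all degrees at once. Our argument needs many unoccupied paths, and these are no longer guaranteed in high degree. A related question is whether the same hardness holds for the de Rham Laplacian of a succinctly described Riemannian manifold, which would bring the problem back to the setting of \cite{Wit}.

Finally, King and Kohler \cite{KK} ask about gap amplification for the Laplacian, in connection with the quantum PCP conjecture. The natural target is $\QMA$-hardness with gap $\Omega(N)$, which we do not obtain.

\appendix
\section{Technical details of the constructions}

\subsection{The gate gadget}\label{app:gate}

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
The complex $\Theta=\Cl(\Gamma^{*3})$ is a join of three wedges of two circles. It is therefore homotopy equivalent to a wedge of eight $5$-spheres, and every integer matrix on $H_5(\Theta,\ZZ)=\ZZ^8$ is induced by a continuous self-map. The computational basis is a common multiple of an integer basis of this group. Choose an integer $p\geq1$ with $pM$ integral, and maps $f_\tin,f_\tout:\Theta\to\Theta$ inducing $pM$ and $p\cdot1$.

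Replace both maps by simplicial approximations on an iterated barycentric subdivision of the domain. Form their simplicial mapping cylinders \cite[\S2.C]{Hat}, and glue the two along their common target. Each free end is a subdivision of $\Theta$. Attach to it a triangulation of $\Theta\times[0,1]$ that has this subdivision at one end and $\Theta$ itself at the other. Such a triangulation is obtained by coning the prisms $\sigma\times[0,1]$ from interior points, in order of increasing dimension.

We obtain a finite complex $\Omega$ that deformation retracts to the common target $\Theta$. It contains two disjoint unsubdivided copies of $\Theta$, whose inclusions induce $pM$ and $p\cdot1$. Let $\Omega_0$ be the union of these copies.

It remains to make $\Omega$ a clique complex without changing $\Omega_0$. Perform a stellar subdivision at the barycenter $\hat\sigma$ of every simplex $\sigma\notin\Omega_0$, in order of decreasing dimension. The simplices of the result are the sets
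\[
\rho\cup\{\hat\sigma_1,\dots,\hat\sigma_u\}\,,\qquad\rho\in\Omega_0\,,\quad\sigma_i\notin\Omega_0\,,\quad\rho\subset\sigma_1\subset\dots\subset\sigma_u\,,
\]
where $\rho$ may be empty and $u$ may be zero. In particular, $\Omega_0$ is an induced subcomplex.

Consider a set of pairwise adjacent vertices. Those in $\Omega_0$ span a simplex $\rho$, because $\Omega_0$ is a clique complex. The others are barycenters of a chain of simplices, each of which contains every vertex of $\rho$. The set is therefore a simplex. So the subdivision is the clique complex of its $1$-skeleton, which we take as $Y$.
\end{proof}

\subsection{Adjacency in the hypersurface}\label{app:adj}

\begin{proof}[Proof of Lemma~\ref{lem:adj}]
Step 2 deletes only edges between $A$ and $B$. Every other adjacency is fixed once both vertices exist. Assume that $ab$ is subdivided before $a'b'$. Then $(a',b')$ is adjacent to $x=(a,b)$ exactly when $x$ is adjacent to both $a'$ and $b'$.

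The vertex $x$ is adjacent to $a'$ exactly when either $a'=a$, or else $a'$ is adjacent in $S$ to both $a$ and $b$ and the edge $a'b$ is subdivided after $ab$. The same holds for $b'$, with the edge $ab'$.

If $a=a'$ or $b=b'$, the only requirement on the order is that $a'b'$ comes after $ab$. This holds by assumption, which leaves condition (a). Otherwise the requirements are condition (a) and that $ab$ is the first of the four edges. Under our assumption the latter is condition (b).
\end{proof}

\subsection{Decoupling}\label{app:dec}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
The identity $\partial^2=0$ gives $(\partial^0)^2=0$, $(\partial^1)^2=0$ and $\partial^0\beta=-\beta\partial^1$. In degrees $j\leq n+1$ define
\[
h=(\partial^1)^\dagger(\Delta^1)^{-1}:\ C^1_j\to C^1_{j+1}\,.
\]
Since $\Delta^1$ commutes with $\partial^1$, we have $\partial^1h+h\partial^1=1$ in these degrees. Also, $\norm{hx}^2\leq\langle x,(\Delta^1)^{-1}x\rangle\leq\norm x^2/\nu^2$. The degree-preserving maps
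\[
R^{\pm1}=\begin{pmatrix}1&\pm\beta h\\0&1\end{pmatrix}
\]
therefore have norm at most $\kappa$.

The upper right block of $\partial R$ is $\partial^0\beta h+\beta=\beta(1-\partial^1h)=\beta h\partial^1$. Comparing blocks gives
\[
\partial_j=R\,(\partial^0_j\oplus\partial^1_j)\,R^{-1}\qquad(j\leq n+1)\,.
\]
Hence $\partial_j$ and $\partial^0_j\oplus\partial^1_j$ have the same rank, and their ordered singular values agree within a factor $\kappa^2$.

For $j\leq n$, the nonzero eigenvalues of each Laplacian in degree $j$ are the squared nonzero singular values in degrees $j$ and $j+1$. The eigenvalues of $\Delta_j$ and of $\Delta^0_j\oplus\Delta^1_j$ can thus be matched, zeros to zeros, with ratios between $\kappa^{-4}$ and $\kappa^4$. The same bounds then hold for the sorted lists.
\end{proof}

\end{document}
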